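\documentclass[groupedaddress,nofootinbib,eqsecnum]{revtex4}

\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\title{Chameleon gravity on cosmological scales without adiabatic tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The growth of the chameleon mass with redshift, and the no-go theorems that limit the cosmological role of the field, have been derived by placing the field at the minimum of its effective potential. In this article we remove that assumption for every positive, decreasing, convex potential and every exponential coupling with $\beta\geq 1/\sqrt6$. We first find an exact law of the coupled Einstein--scalar equations: the successive maxima of $a\sinh[(\phi-\phi_L)/\sqrt6]$, where $\phi_L$ is any lower bound of the field, never decrease with time. We then suppose that one dense body has been screened to a level $\epsilon$ during a short recent period. For arbitrary initial conditions, the field stays in an interval of length $3\epsilon(1+z)$, and $H^2(z)$ differs from that of a $\Lambda$CDM model by a fraction of at most $6\beta\epsilon(1+z)$. The factor $1+z$ is optimal. For the Sun the period is about $1$ Gyr, and for $\beta=1$ the bounds hold up to $z\simeq10^5$. We also obtain a lower bound on the mass that is valid at finite amplitude and grows as $900(1+z)H_0$. It holds at each redshift beyond the screening period for the power-law and exponential potentials, and outside a controlled set of redshifts in general.
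\end{abstract}

\maketitle

\section{Introduction}

Type Ia supernovae \cite{Riess,Perlmutter} and the cosmic microwave background \cite{Planck} point to a nearly flat universe whose expansion is accelerating. A cosmological constant is the simplest cause, but recent baryon acoustic oscillation data have renewed interest in a dark energy that evolves \cite{DESI}. A scalar field rolling down a potential is the usual candidate \cite{RP}.

Such a field is expected to couple to matter, and it then mediates a force that local experiments do not see. The chameleon mechanism \cite{KW} hides this force by making the field heavy in dense regions. In cosmology, the minimum of the effective potential acts as an attractor when the mass is large compared with the Hubble rate \cite{Brax04}. Farajollahi and Salehi \cite{FS} studied the mass at this minimum for a power-law and an exponential potential fitted to supernova data. They concluded that the mass grows with redshift, that a light chameleon can account for the present acceleration, and that the power law is the better choice. They did not impose local screening.

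The strongest general results follow when screening is imposed. Brax, Davis and Li \cite{BDL} found $m_0\gtrsim10^3H_0$ for the present mass. Wang, Hui and Khoury \cite{WHK} obtained the same bound for a wide class of couplings, and showed that the conformal factor changes by at most about $10^{-6}$ between $z\simeq1$ and today. Both works take the cosmological field to track the minimum, and the bound is still quoted with this condition \cite{DF}. In Ref.~\cite{WHK} the failure of tracking is listed as the first possible way around the theorems, and it is left open whether large field excursions are compatible with screening.

Tracking is a real restriction. Oscillations about the minimum grow toward the past and become strongly nonlinear, as is well known in $f(R)$ gravity \cite{Star,ABS}. A field that is barely displaced today may therefore have been far from the minimum earlier. The static treatment of a screened body also has to be reconsidered when the field depends on time \cite{Ip,Nakamura}.

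In this paper we settle the question for the exponential coupling of Refs.~\cite{KW,FS}. The tracking assumption is replaced by screening over a short recent period, and we show that large excursions are then impossible. The bounds have explicit constants, extend beyond recombination, and have the optimal dependence on redshift.

The paper has four further sections. In section two we set up the model and derive an exact law for the amplitude of the field. In section three we use it to turn local screening into bounds on the field and on the expansion history. Section four treats the mass, the optimality of the bounds, and the two potentials of Ref.~\cite{FS}. Section five contains a summary and remarks.

\section{The Model}

In units $M_{Pl}^2=1/8\pi G=1$, the action is
\begin{equation}
S=\int\Big[\frac12{\cal R}-\frac12\phi_{,\mu}\phi^{,\mu}-V(\phi)\Big]\sqrt{-g}\,d^4x+S_m[A^2(\phi)g_{\mu\nu}],
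\qquad A=e^{\beta\phi},\qquad \beta\geq\frac1{\sqrt6}.
\end{equation}
The smallest coupling allowed here is that of $f(R)$ gravity. We consider an expanding flat FRW universe with $a=1/(1+z)$. It contains dust with conserved density $\rho=\rho_0a^{-3}$, $\rho_0>0$, and radiation with density $\rho_r\propto a^{-4}$, $\rho_r\geq0$. The energy density of the dust is $\rho_m=\rho A$, and we write $\Omega=\rho_{m0}/3H_0^2$. With the effective potential
\begin{equation}
W(\phi,t)=V(\phi)+\rho(t)A(\phi),
\end{equation}
and $K=\dot\phi^2/2$, the field equations are
\begin{eqnarray}
3H^2&=&K+W+\rho_r,\label{fried}\\
-\dot H&=&K+\tfrac12\rho_m+\tfrac23\rho_r,\label{ray}\\
\ddot\phi+3H\dot\phi&=&-W',\label{kg}
\end{eqnarray}
where a prime denotes $\partial/\partial\phi$. The potential is any $C^2$ function with
\begin{equation}\label{class}
V>0,\qquad V'\leq0,\qquad V''\geq0 .
\end{equation}
It is defined either on the whole line, or on a half-line at whose left end it diverges. Equations (\ref{fried}) and (\ref{ray}) give
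\begin{equation}\label{apriori}
|\dot\phi|<\sqrt6\,H,\qquad -3H^2\leq\dot H<0 .
\end{equation}
Thus $H$, $\phi$ and $V$ are bounded on each finite range of $\ln a$, and every solution extends to all $a>0$. The two standard examples are the following.

{\bf Case 1:} The power-law potential $V=M^{4+\alpha}/\phi^{\alpha}$, with $\phi>0$ and $\alpha>0$. It satisfies (\ref{class}), and also $V'''<0$.

{\bf Case 2:} The exponential potential $V=M^4\exp(M^\alpha/\phi^\alpha)$. It is a constant plus a positive sum of inverse powers, so it has the same properties.

We now look for a law obeyed by all solutions. Let $\phi_L$ be a constant, and define
\begin{equation}
\psi=\frac{\phi-\phi_L}{\sqrt6},\qquad b=a\cosh\psi,\qquad \chi=a\sinh\psi,\qquad
P(b,\chi)=a^4V(\phi)+a\rho_0A(\phi).
\end{equation}
These are the familiar variables that relate minimally and conformally coupled fields \cite{Page}. In conformal time, $d\eta=dt/a$, we have
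\begin{equation}\label{vel}
b_\eta=a^2(H\cosh\psi+\dot\psi\sinh\psi),\qquad
\chi_\eta=a^2(H\sinh\psi+\dot\psi\cosh\psi).
\end{equation}
Since $|\dot\psi|<H$, the variable $b$ increases strictly. The field equations give $a_{\eta\eta}+a\psi_\eta^2=P_a/6$ and $a\psi_{\eta\eta}+2a_\eta\psi_\eta=-P_\psi/6a$, where $P$ is regarded as a function of $(a,\psi)$. At fixed $b$ we have $\partial_\chi=-\sinh\psi\,\partial_a+a^{-1}\cosh\psi\,\partial_\psi$. Combining these relations,
\begin{equation}\label{newton}
\chi_{\eta\eta}=-\tfrac16P_\chi(b,\chi).
\end{equation}
This is the equation of a frictionless particle in a potential that depends on the clock $b$.

The force turns out to depend monotonically on this clock. With $u=ae^{\psi}$ and $v=ae^{-\psi}$ we have $\partial_b\partial_\chi=\partial_u^2-\partial_v^2$, $2u\partial_u=a\partial_a+\partial_\psi$ and $2v\partial_v=a\partial_a-\partial_\psi$. Hence, for any function $F(\psi)$,
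\begin{equation}
\partial_b\partial_\chi(a^nF)=a^{n-2}\Big\{(n-1)F_\psi\cosh2\psi-\tfrac12\big[F_{\psi\psi}+n(n-2)F\big]\sinh2\psi\Big\}.
\end{equation}
Taking $n=4$ for the potential and $n=1$ for the dust, we find
\begin{equation}\label{cross}
P_{b\chi}=a^2\Big\{3\sqrt6\,V'\cosh2\psi-\Big[4V+3V''+3\rho\Big(A''-\frac A6\Big)\Big]\sinh2\psi\Big\}<0
\qquad\mbox{for }\chi>0 .
\end{equation}
The sign follows from (\ref{class}) and $\beta^2\geq1/6$. For a constant $Y>0$ and for $b>Y$, define
\begin{equation}\label{Q}
Q=3\chi_\eta^2+P(b,\chi)-P(b,Y).
\end{equation}
By (\ref{newton}) and (\ref{cross}),
\begin{equation}\label{dQ}
Q_\eta=-b_\eta\int_\chi^YP_{b\chi}(b,x)\,dx\geq0\qquad\mbox{for }0\leq\chi\leq Y,
\end{equation}
with strict inequality if $\chi<Y$. This leads to the following result.

{\bf Amplitude law:} {\it Let $\phi\geq\phi_L$ on $[t_a,t_b]$, and let $0<Y<b(t_b)$. Suppose that $Q(t_b)\leq0$ and that $\chi\leq Y$ on some interval ending at $t_b$. Then $\chi\leq Y$ on all of $[t_a,t_b]$, and $Q\leq0$ at those times in it at which $b>Y$.}

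To see this, let $[t',t_b]$ be the largest subinterval on which $\chi\leq Y$, and suppose that $t'>t_a$. Then $\chi(t')=Y$, so $b>Y$ on $[t',t_b]$ and $Q(t')=3\chi_\eta^2\geq0$. By (\ref{dQ}), $Q$ vanishes on $[t',t_b]$, which forces $\chi\equiv Y$ there. Equation (\ref{newton}) then gives $P_\chi(b,Y)=0$ for an interval of values of $b$, contrary to (\ref{cross}). Therefore $t'=t_a$, and the statement about $Q$ follows from (\ref{dQ}).

At a positive local maximum of $\chi$ we may take $Y=\chi$, for which $Q=0$. So no earlier value of $\chi$ exceeds that maximum. In Cases 1 and 2 we may choose $\phi_L=0$, and the successive maxima of $a\sinh(\phi/\sqrt6)$ are then nondecreasing along every solution, from the big bang onward.

The law holds at any amplitude and includes the back-reaction of the field on the metric. Its derivation applies to any positive coupling with $A''\geq A/6$. The method is a nonlinear version of the Sonin--P\'olya argument for the maxima of oscillating functions \cite{Szego}. For small and fast oscillations off a steep wall, the scaling $\phi-\phi_L\propto1/a$ is what the usual averaging over a period \cite{Turner} would suggest. The new point is that it is an exact inequality.

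\section{Observational constraints}

Our observational input is the screening of one dense body. We first find what this implies for the cosmological field $\phi(t)$, without assuming that the field near the body is static. As usual, the body is treated as a nonrelativistic source on the FRW background, and its Newtonian potential is neglected in the wave operator. The local field then obeys
\begin{equation}\label{local}
\ddot\phi_{loc}+3H\dot\phi_{loc}-a^{-2}\nabla^2\phi_{loc}=-V'(\phi_{loc})-\beta\rho_{m,loc}.
\end{equation}

{\bf Screening condition:} Consider a comoving ball whose physical radius at time $t$ is $R$, during its light-crossing time centered on $t$. We call it screened at time $t$ if, throughout this region,
\begin{equation}\label{screen}
\rho_{m,loc}\geq\mu,\qquad |\phi_{loc}-\phi|\leq\delta\leq\tfrac14\beta\Phi,\qquad \Phi\equiv\tfrac16\mu R^2 .
\end{equation}
Here $\Phi$ is the surface potential of a ball of density $\mu$. An unscreened ball would displace the field by at least $2\beta\Phi$, and (\ref{screen}) says that the thin-shell parameter $\delta/6\beta\Phi$ of Ref.~\cite{KW} is at most $1/24$. As in Ref.~\cite{WHK}, the displacement is measured from the cosmological value, so it includes the effect of the host galaxy. We also take $HR\leq10^{-3}$ and $72H^2\leq\mu$ in the region, which any star satisfies.

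For this calculation only, normalize $a(t)=1$ and $\eta(t)=0$, so that $|a-1|\leq10^{-3}$ in the region. Let $w=a(\phi_{loc}-\phi)$. Subtracting (\ref{kg}) from (\ref{local}) gives
\begin{equation}\label{weq}
w_{\eta\eta}-\nabla^2w=\frac{a_{\eta\eta}}{a}\,w+a^3\big[-V'(\phi_{loc})-\beta\rho_{m,loc}+W'(\phi,t)\big].
\end{equation}
Let $\bar w(\eta,r)$ be the mean of $w$ over spheres, and let $D$ be the diamond $|\eta|+|r-R/2|\leq R/2$. The function $r\bar w$ obeys a one-dimensional wave equation. Integrating it in null coordinates gives
\begin{equation}
\int_Dr\;\overline{(w_{\eta\eta}-\nabla^2w)}\;d\eta\,dr
=R\Big[\bar w\big(\tfrac R2,\tfrac R2\big)+\bar w\big(-\tfrac R2,\tfrac R2\big)-2\bar w(0,R)\Big].
\end{equation}
Since $\int_Dr\,d\eta\,dr=R^3/4$, there is an event at which $w_{\eta\eta}-\nabla^2w\geq-16\max|w|/R^2$. We insert this in (\ref{weq}), and use $|a_{\eta\eta}/a|\leq2a^2H^2$ and $W'\leq\beta\rho_m\leq3\beta H^2$. At that event,
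\begin{equation}
-V'(\phi_{loc})\geq\beta\mu-3\beta H^2-\frac{17\delta}{R^2}\geq\Big(1-\frac1{24}-\frac{17}{24}\Big)\beta\mu=\frac{\beta\mu}4 .
\end{equation}
Let $\phi_*$ be the largest field value with
\begin{equation}
-V'(\phi_*)=\beta\mu/4 .
\end{equation}
It is finite because $V'\to0$ at infinity. At the event just found we have $\phi_{loc}\leq\phi_*$, and hence $\phi\leq\phi_*+\delta$. By (\ref{apriori}), $\phi$ changes by less than $2H_{max}R$ between this event and the time $t$. Screening at time $t$ therefore implies
\begin{equation}\label{conf}
\phi(t)\leq\phi_*+\epsilon,\qquad \epsilon=\delta+2H_{max}R .
\end{equation}

At a single instant, (\ref{conf}) leaves $\dot\phi$ free. We assume from now on that it holds, with fixed $\epsilon$ and $\mu$, in the window
\begin{equation}\label{window}
0\leq z\leq z_1,\qquad 1+z_1=e^{7h},\qquad h=\Big(\frac{\epsilon}{\beta\Omega}\Big)^{1/3},
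\end{equation}
and that
\begin{equation}\label{small}
h\leq0.02,\qquad\beta\epsilon\leq10^{-3},\qquad\mu\geq250H_0^2/h .
\end{equation}
Nothing else is assumed about the solution. We set
\begin{equation}
\phi_L=\phi_*-\epsilon,\qquad\phi_+=\phi_*+\epsilon,\qquad A_L=e^{\beta\phi_L},\qquad\Lambda=V(\phi_+),
\end{equation}
and compare the solution with the $\Lambda$CDM model
\begin{equation}
3H_\Lambda^2=\Lambda+\rho_0A_L(1+z)^3+\rho_r .
\end{equation}

{\bf Bound on the history:} {\it At every redshift $z\geq0$ in the range}
\begin{equation}\label{range}
30\beta\epsilon(1+z)\leq1,\qquad13\rho_{m0}(1+z)^4\leq\mu,
\end{equation}
{\it the solution satisfies}
\begin{equation}\label{main}
0\leq\phi-\phi_L\leq3\epsilon(1+z),\qquad
0\leq1-\frac{H_\Lambda^2}{H^2}\leq6\beta\epsilon(1+z).
\end{equation}

The derivation has four steps. The first two find a time in the window at which $Q<0$. The last two carry this information forward and backward in time. We use $N=\ln a$, the constant
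\begin{equation}
f=\epsilon H_0^2/h^2=\beta\Omega hH_0^2,
\end{equation}
and the excess energy
\begin{equation}\label{X}
X=3H^2-3H_\Lambda^2=K+V-\Lambda+\rho(A-A_L).
\end{equation}
In the window, (\ref{apriori}) gives $H_0^2\leq H^2\leq e^{42h}H_0^2\leq2.32H_0^2$. Equation (\ref{kg}) reads
\begin{equation}\label{kgN}
\phi_{NN}+c\,\phi_N=-W'/H^2,\qquad 0\leq c=3+\dot H/H^2\leq3,\qquad|\phi_N|<\sqrt6 .
\end{equation}

{\bf Step 1:} Every subinterval of the window of length $h/2$ in $N$ contains a point with $\phi\geq\phi_*$. Otherwise we would have $-W'\geq\beta\mu/4-3\beta H^2$ on it, and
\begin{equation}
\phi_{NN}\geq\frac{\beta\mu}{4H^2}-3\beta-3\sqrt6\geq\beta\Big(\frac{26.9}h-21\Big)\geq\frac{26\beta}h .
\end{equation}
Then $\phi_N$ would increase by at least $13\beta>2\sqrt6$, which is impossible.

Let $N_c$ be a point with $\phi(N_c)\geq\phi_*$ such that $[N_c-h,N_c+h]$ lies in the window. By (\ref{conf}), the function $\phi-\epsilon(N-N_c)^2/h^2$ is at most $\phi_*$ at the ends of this interval. It therefore attains its maximum at an interior point. There $\phi\geq\phi_*$, $|\phi_N|\leq2\epsilon/h$ and $\phi_{NN}\leq2\epsilon/h^2$, so (\ref{kgN}) gives
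\begin{equation}\label{touch}
\phi_*\leq\phi\leq\phi_+,\qquad|\dot\phi|\leq2\epsilon H/h,\qquad
W'\geq-\frac{2\epsilon H^2}{h^2}(1+3h)\geq-5f .
\end{equation}
We choose $N_c$ once in $[-1.5h,-h]$ and once in $[-6h,-5.5h]$. This gives a late time $t_l$ and an early time $t_e$, at both of which (\ref{touch}) holds. They are separated by at least $2h$ in $N$, so $\rho(t_e)-\rho(t_l)\geq6h\rho_0$.

Convexity gives $W'(\phi_+,t_l)\geq-5f$. Moreover $\rho_0A(\phi_+)\geq\rho_{m0}$, because $\phi\leq\phi_+$ today. It follows that
\begin{equation}\label{slope}
W'(\phi_+,t)\geq-5f+6h\beta\rho_{m0}=13f\qquad\mbox{for all }t\leq t_e .
\end{equation}

{\bf Step 2:} We work at $t=t_e$. Put $\xi=3\epsilon/\sqrt6$ and $Y=b(t_e)\tanh\xi$. Since $0<\psi<\xi$, we have $\chi<Y\leq\sinh\xi$. The point $(b,Y)$ corresponds to the field value $\phi_++\epsilon$ and to a scale factor between $a/\cosh\xi$ and $a$. From (\ref{touch}), (\ref{slope}) and convexity,
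\begin{equation}
W(\phi_++\epsilon,t_e)-W(\phi,t_e)\geq13f\epsilon-5f\epsilon=8f\epsilon .
\end{equation}
Now use $\cosh^{-4}\xi\geq1-3\epsilon^2$, $W(\phi,t_e)\leq3H^2$ and $\epsilon\leq2.5\times10^{-3}$. These give
\begin{equation}
P(b,Y)-P(b,\chi)\geq a^4\big[8f\epsilon(1-3\epsilon^2)-9\epsilon^2H^2\big]\geq7f\epsilon\,a^4 .
\end{equation}
On the other hand, (\ref{vel}) and (\ref{touch}) give
\begin{equation}
3\chi_\eta^2=\frac{a^4}2\cosh^2\!\psi\,\big(\dot\phi+\sqrt6H\tanh\psi\big)^2
\leq2a^4(1+h)^2\cosh^2\!\xi\;\frac{\epsilon^2H^2}{h^2}\leq5f\epsilon\,a^4 .
\end{equation}
Hence $Q(t_e)<0$.

{\bf Step 3:} Consider the times between $t_e$ and today. At $t_e$ we write $X=K+[W(\phi)-W(\phi_+)]+\rho[A(\phi_+)-A_L]$. By (\ref{touch}),
\begin{equation}\label{Xe}
X(t_e)\leq5f\epsilon+5f\epsilon+3H^2(e^{2\beta\epsilon}-1)\leq15\beta\epsilon H_0^2 .
\end{equation}
The field equation gives $\dot X=-6HK-3H\rho(A-A_L)$, so $X$ does not increase as long as $\phi\geq\phi_L$. If the field reached $\phi_L$, we would have
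\begin{equation}\label{wall}
X\geq V(\phi_L)-V(\phi_*)\geq\beta\mu\epsilon/4,
\end{equation}
which exceeds (\ref{Xe}). Thus $\phi_L<\phi\leq\phi_+$ until today, and $0\leq X\leq15\beta\epsilon H_0^2\leq15\beta\epsilon H^2$. This proves (\ref{main}) for $t\geq t_e$. It also shows that
\begin{equation}\label{AL}
e^{-2\beta\epsilon}\rho_{m0}\leq\rho_0A_L\leq\rho_{m0}.
\end{equation}

{\bf Step 4:} Let $t<t_e$ lie in the range (\ref{range}), and suppose for the moment that $\phi\geq\phi_L$ on $[t,t_e]$. Write $s=3\epsilon(1+z)$, so that $s/\sqrt6\leq\beta s\leq0.1$. The amplitude law gives
\begin{equation}
\sinh\psi\leq Y/a\leq(1+z)\sinh\xi\leq\sinh(s/\sqrt6).
\end{equation}
This is the bound $\phi-\phi_L\leq s$. It also shows that $Y<b$, so $Q\leq0$.

Let $y$ be the field value at the point $(b,Y)$. Then $\tanh[(y-\phi_L)/\sqrt6]=Y/b\leq\sinh(s/\sqrt6)$, which gives $y-\phi_L\leq1.01s$. We also have $y\geq\phi$, and $y\geq\phi_++\epsilon$ because $b\leq b(t_e)$. Define
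\begin{equation}\label{B}
B=\rho\,[A(y)-A_L]\leq1.07\beta s\,\rho A_L,\qquad\Delta=W(y,t)-W(\phi,t).
\end{equation}
Since $V$ is nonincreasing, $\Delta\leq B$ and $W(y,t)-\Lambda-\rho A_L\leq B$. The scale factor at $(b,Y)$ is at most $a$, so $Q\leq0$ implies $3\chi_\eta^2\leq a^4\Delta$. By (\ref{vel}) this gives $\sqrt K\leq\sqrt\Delta+\sqrt3H\psi$. Consequently
\begin{equation}\label{Xbound}
X\leq K-\Delta+B\leq\big(\sqrt B+\sqrt3H\psi\big)^2 .
\end{equation}
With $\rho A_L\leq3H^2$ and $\psi\leq\beta s\leq0.1$, we obtain
\begin{equation}
\frac{X}{3H^2}\leq\beta s\big(\sqrt{1.07}+\sqrt{0.1}\big)^2\leq2\beta s=6\beta\epsilon(1+z).
\end{equation}
The inequality $X\geq0$ is clear from (\ref{X}) if $\phi\leq\phi_+$. If $\phi>\phi_+$, it follows from $W(\phi,t)\geq W(\phi_+,t)$, which is a consequence of (\ref{slope}).

It remains to show that the field, followed backward from $t_e$, does not reach $\phi_L$. At the first time it did so we would have $\psi=0$. Equations (\ref{Xbound}), (\ref{B}), (\ref{AL}) and (\ref{range}) would then give
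\begin{equation}
X\leq B\leq3.21\beta\epsilon\rho_{m0}(1+z)^4<\beta\mu\epsilon/4,
\end{equation}
contrary to (\ref{wall}). This completes the derivation of (\ref{main}).

The bounds pass directly to distances. The redshift in the matter frame is $1+\tilde z=(1+z)A(\phi_0)/A(\phi)$, so $|\ln[(1+\tilde z)/(1+z)]|\leq3\beta\epsilon(1+z)$. The comoving distance $\int dz/H$ is the same in both frames. It lies between $\sqrt{1-6\beta\epsilon(1+z)}$ and $1$ times its $\Lambda$CDM value.

As an example we take the inner part of the Sun, with $\mu\simeq10$ g\,cm$^{-3}$, $R\simeq2\times10^5$ km and $\Phi\simeq10^{-6}$. The term $2H_{max}R\sim10^{-18}$ is negligible. For $\delta=\beta\Phi/4$ and $\Omega=0.3$ we find $h\simeq0.0094$ and $z_1\simeq0.07$, so the window covers roughly the last $1$ Gyr. For $\beta=1$ the range (\ref{range}) extends to $z\simeq1.3\times10^5$. Table \ref{tab} evaluates (\ref{main}) for these values.

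\begin{table}[ht]
\caption{Upper bounds from (\ref{main}) for $\beta=1$ and $\epsilon=2.5\times10^{-7}$}
\label{tab}
\centering
\begin{tabular}{c|c|c}
\hline\hline
$z$ & $|\ln A(z)-\ln A(0)|$ & $1-H_\Lambda^2/H^2$\\
\hline
1 & $1.5\times10^{-6}$ & $3\times10^{-6}$\\
5 & $4.5\times10^{-6}$ & $9\times10^{-6}$\\
1100 & $8.3\times10^{-4}$ & $1.7\times10^{-3}$\\
\hline
\end{tabular}
\end{table}

\section{Chameleon mechanism and cosmological test}

We now turn to the mass, for redshifts $z\geq z_1$ in the range (\ref{range}). It is convenient to write
\begin{equation}
W'(x,t)=\beta e^{\beta x}\,[\rho(t)-\varrho(x)],\qquad \varrho(x)=-V'(x)e^{-\beta x}/\beta .
\end{equation}
The function $\varrho$ is nonincreasing, and the minimum $\phi_{min}(z)$ of $W$ solves $\varrho(\phi_{min})=\rho$. By (\ref{slope}), $\varrho(\phi_+)<\rho_0(1+z_1)^3$. By (\ref{range}) and (\ref{AL}), $W'(\phi_*,t)<0$. Hence $\phi_*<\phi_{min}<\phi_+$.

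The usual mass is $m_{min}^2=W''(\phi_{min})$. It says little about a field that oscillates far from the minimum. We therefore use the weakest restoring force per unit displacement,
\begin{equation}\label{meff}
m_{eff}^2(z)=\inf_{x\in I(z),\;x\neq\phi_{min}}\frac{W'(x,t)}{x-\phi_{min}} ,
\end{equation}
where $I(z)$ is the part of $[\phi_L,\phi_L+4\epsilon(1+z)]$ on which $V$ is defined. By (\ref{main}), this interval contains the actual motion. Clearly $m_{eff}\leq m_{min}$. We compare both masses with
\begin{equation}\label{mstar}
m_*^2(z)=\frac{2\beta\Omega H_0^2}{3\epsilon}\;\frac{(1+z)^3-(1+z_1)^3}{1+z}.
\end{equation}

{\bf Bound on the mass:}

{\it (i) If $V'''\leq0$, as in Cases 1 and 2, then at each of these redshifts}
\begin{equation}\label{mass}
m_{eff}^2(z)\geq m_*^2(z),\qquad m_{min}^2(z)\geq4(1+z)\,m_*^2(z).
\end{equation}

{\it (ii) For any potential in the class (\ref{class}) and any $0<\theta<1$, we have $m_{eff}^2(z')\geq\theta m_*^2(z)/2$ for $z_1\leq z'\leq z$, except on a set that occupies at most a fraction $\theta$ of the range of $(1+z')^3$.}

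{\it (iii) Let $t$ be the time at redshift $z$, and let $T>0$ satisfy $\pi^2/T^2+\frac94H^2(t-T)\leq m_{eff}^2(z)$. Suppose that the redshifts $z'$ in $[t-T,t+T]$ are nonnegative, lie in the range (\ref{range}), and obey $1+z'\leq\frac43(1+z)$. Then the field passes through $\phi_{min}(z)$ during $[t-T,t+T]$.}

To derive these statements, put $d=\rho_0[(1+z)^3-(1+z_1)^3]$. From (\ref{AL}) and $3e^{-2\beta\epsilon}>8/3$,
\begin{equation}\label{md}
m_*^2(z)\leq\frac{\beta A_Ld}{4\epsilon(1+z)} .
\end{equation}

For (i), note that $\beta e^{\beta x}\varrho''=-V'''+2\beta V''-\beta^2V'\geq0$, so $\varrho$ is convex. The quotient $[\varrho(\phi_{min})-\varrho(x)]/(x-\phi_{min})$ is then nonincreasing in $x$. At the right end of $I(z)$ it is at least $d/[4\epsilon(1+z)]$, which gives the first inequality. At $x=\phi_+$ it is at least $d/\epsilon$. Hence $|\varrho'(\phi_{min})|\geq d/\epsilon$, which gives the second.

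For (ii), let $k=\theta d/[8\epsilon(1+z)]$. Let ${\cal U}$ be the union of all relatively open intervals $J\subset I(z)$ whose lengths satisfy $|\varrho(J)|<k|J|$. If $z'$ is exceptional, then (\ref{meff}) and (\ref{md}) provide an $x\in I(z)$ with
\[
|\varrho(x)-\varrho(\phi_{min}(z'))|<k\,|x-\phi_{min}(z')| .
\]
By continuity, $\phi_{min}(z')\in{\cal U}$, so $\rho(z')\in\varrho({\cal U})$. Any compact subset of ${\cal U}$ is covered by finitely many of the intervals $J$, and we may discard intervals until no point is covered more than twice. Its image under $\varrho$ thus has measure at most $2k|I(z)|\leq\theta d$. Since ${\cal U}$ is an increasing union of compact sets, the same bound holds for $\varrho({\cal U})$. This is the stated result.

For (iii), let $q(t')=a^{3/2}[\phi(t')-\phi_{min}(z)]$ and $\omega=\pi/T$. By (\ref{main}) the field stays in $I(z)$, and by (\ref{kg})
\begin{equation}
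\ddot q=-a^{3/2}W'(\phi,t')+\Big(\frac94H^2+\frac32\dot H\Big)q .
\end{equation}
Suppose that $q>0$ on $[t-T,t]$. The density there is at least $\rho(t)$, so $W'(\phi,t')\geq m_{eff}^2(\phi-\phi_{min})$ and $\ddot q+\omega^2q\leq0$. However,
\begin{equation}
\int_{t-T}^t(\ddot q+\omega^2q)\sin\omega(t-t')\,dt'=\omega\,[q(t)+q(t-T)]>0,
\end{equation}
a contradiction. The same argument applied to $-q$ shows that $q$ cannot be negative throughout $[t,t+T]$. Hence $q$ has a zero in $[t-T,t+T]$.

With the solar values above, $m_*\simeq900(1+z)H_0$ at high redshift, which corresponds to a constant comoving length of about $5$ Mpc. Statement (iii) shows that $m_{eff}$ governs the actual motion: when $m_{eff}\gg H$, the field visits the minimum within a time of about $\pi/m_{eff}$. In this sense tracking is now a consequence of screening.

{\bf Optimality:} The powers of $1+z$ in (\ref{main}) and in the bound on $m_{eff}$ cannot be improved under the hypotheses (\ref{conf})--(\ref{small}). Take Case 1 with $\beta=1/\sqrt6$ and $\rho_r=0$, and define $\psi$ and $\chi$ with the origin at $\phi=0$. Fix $\rho_0$, and fix $\epsilon$ small and $\mu$ large enough for (\ref{small}). Impose $\chi=Y=\epsilon/3$ and $\chi_\eta=0$ today, and let $M\to0$. For small $M$ this is a local maximum of $\chi$. The amplitude law then gives $\phi\leq\sqrt6Y(1+z_1)<\epsilon$ in the window, so (\ref{conf}) holds.

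For this coupling $P=\rho_0(b+\chi)+U$, where $U=a^4V$. The quantity $E=3\chi_\eta^2+\rho_0\chi+U$ obeys
\begin{equation}
E_\eta=b_\eta U_b=b_\eta\,a^3V\Big(4\cosh\psi+\alpha\frac{\sinh\psi}\psi\Big).
\end{equation}
On a fixed range of redshifts, (\ref{apriori}) and (\ref{fried}) bound $\psi$, $\dot\phi$, $H$ and $1/H$ uniformly in $M$. Integrating $(a^3\dot\phi)\dot{}=a^3|V'|-\beta\rho_0A$ then bounds $\int|V'|dt$. For any $\sigma>0$ we have $V\leq\sigma|V'|/\alpha+M^{4+\alpha}\sigma^{-\alpha}$. Therefore $\int V\,dt\to0$, and $E\to\rho_0Y$ uniformly.

Since $U_\chi<0$, we also have $\chi_{\eta\eta}\geq-\rho_0/6$, so $\chi_\eta$ has uniformly bounded variation. Along a subsequence, $\chi$ converges uniformly and $\chi_\eta$ converges almost everywhere. The limit satisfies $3\chi_\eta^2+\rho_0\chi=\rho_0Y$ almost everywhere, and $\chi_{\eta\eta}=-\rho_0/6$ wherever $\chi>0$. The first relation shows that its zeros have measure zero. The limit is thus a chain of identical parabolic arches, of height $Y$ and conformal duration $4\sqrt{3Y/\rho_0}$.

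In this limit $\phi_*$, $\phi_{min}$ and $\Lambda$ tend to zero. At the top of each arch in the range (\ref{range}) we have $\phi-\phi_*\geq0.8\epsilon(1+z)$, so the first bound in (\ref{main}) is attained up to a factor smaller than four. At the same times $X\geq\rho(A-A_L)$ is of order $\beta\epsilon(1+z)H^2$, which is the order of the second bound. The field returns to the minimum only at the ends of the arches, at time intervals proportional to $1/(1+z)$. By (iii), no lower bound on $m_{eff}$ can grow with a higher power of $1+z$. Finally, $W''(\phi(t))\to\beta^2\rho_m\sim H^2$ between the bounces. The instantaneous curvature of the effective potential therefore obeys no bound of the form (\ref{mass}) once tracking is dropped.

We can now compare the two potentials.

{\bf Case 1:} By (\ref{slope}) and (\ref{touch}), $|V'(\phi_+)|<\beta\rho(t_e)A(\phi_+)\leq7\beta H_0^2$. By (\ref{small}), $|V'(\phi_*)|\geq3125\beta H_0^2$. Thus $(\phi_+/\phi_*)^{\alpha+1}>e^6$, and
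\begin{equation}
\phi_+\leq\frac{\epsilon}{1-e^{-6/(\alpha+1)}}\leq\frac{(\alpha+7)\epsilon}6 .
\end{equation}
Using $\Lambda=\phi_+|V'(\phi_+)|/\alpha$, together with $V\leq\Lambda+X$ from Step 3, we find today
\begin{equation}\label{power}
\frac{V}{3H_0^2}\leq\Big(5.4+\frac{2.8}\alpha\Big)\beta\epsilon .
\end{equation}
By (\ref{fried}) and (\ref{ray}), acceleration requires $V>H^2$. For the values $\alpha=0.175$ and $\beta=4.51$ fitted in Ref.~\cite{FS}, and $\epsilon=\beta\Phi/4$, the right-hand side of (\ref{power}) is about $10^{-4}$. So no screened solution with these parameters accelerates today, whatever $M$ and the initial conditions are. The difficulty of the pure power law was noted in Ref.~\cite{Brax04} for $M=10^{-3}$ eV. Equation (\ref{power}) shows that leaving the attractor does not remove it.

{\bf Case 2:} Here $\Lambda\geq M^4$, and there is no such obstruction. By (\ref{main}), however, the expansion history of any screened solution is that of the constant $\Lambda$, to a few parts in $10^6$ at $z\leq1$ for the values of Table \ref{tab}. Thus screening reverses the preference for the power law found in Ref.~\cite{FS}.

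\section{Summary and remarks}

We have studied the cosmological chameleon without assuming that it follows the minimum of its effective potential. The field equations imply an exact amplitude law for every positive, decreasing, convex potential. Combined with the screening of one body over a period of order $(\epsilon/\beta\Omega)^{1/3}H_0^{-1}$, this law confines the field to an interval of length $3\epsilon(1+z)$ and keeps the expansion history close to $\Lambda$CDM. The mass that controls oscillations of finite amplitude has a lower bound growing as $1+z$. These powers are optimal. The results turn the growth of the mass found in Ref.~\cite{FS} into a quantitative bound for all screened solutions. For the couplings considered, they also close the non-adiabatic loophole of Ref.~\cite{WHK}.

The scope of the results is as follows. The amplitude law holds whenever $A''\geq A/6$, but sections three and four use an exponential coupling, so they do not cover the symmetron and dilaton models included in Ref.~\cite{WHK}. Screening throughout the window (\ref{window}) is a hypothesis, and it is stronger than screening at the present instant. The background is classical and homogeneous. We have not studied the growth of perturbations on an oscillating background, or the particle production that can accompany rebounds from a steep potential \cite{Erickcek}.

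\end{document}
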